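\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\F{\mathbb{F}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cZ{\mathcal{Z}}
\def\gg{\mathfrak{g}}
\def\gk{\mathfrak{k}}
\def\gp{\mathfrak{p}}
\def\gq{\mathfrak{q}}
\def\eps{\varepsilon}
\def\Span{{\rm Span}\,}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Null Vectors and Cycle Spaces of\\ Infinite Dimensional Flag Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_0$ be one of the direct limit groups $SU(\infty,q)$, $Sp(\infty;\R)$,
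$SO^*(\infty)$, $SO(\infty,2)$, and let $D$ be an open $G_0$--orbit in a flag
manifold of its complexification. A theorem of Wolf \cite{W2016} identifies the
cycle space $\cM_D$ with the bounded symmetric domain of $G_0$, with its
conjugate, or with the product of the two. We give one elementary proof for all
four groups, and it covers the real and quaternionic versions as well. A
boundary point of the bounded domain supplies a null vector, and that vector
forces some flag in the corresponding cycle to be degenerate. The published
division into three cases needs a correction for certain orbits, and the proof
provides it.
\end{abstract}

\section{Introduction.}\label{sec1}

This paper concerns the structure theorem for cycle spaces of infinite
dimensional flag domains of hermitian type \cite[\S\S 5.2--5.5]{W2016}, together
with its real and quaternionic forms \cite[\S 6]{W2016}. A flag domain $D$ is an
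open orbit of a real form $G_0$ on a flag manifold of $G$. It contains a base
cycle $Y$, and its cycle space $\cM_D$ is the component of $Y$ in the set of
translates $gY$ that lie in $D$. The theorem says that $\cM_D$ is $\cB^+$,
$\cB^-$ or $\cB^+\times\cB^-$, where $\cB^\pm$ are the bounded symmetric domain
of $G_0$ and its conjugate.
\smallskip

The finite dimensional theorem was reached in stages (in order of appearance:
\cite{W1969}, \cite{WW1977}, \cite{W1992}, \cite{DZ1993}, \cite{N1996},
\cite{WZ2000}, \cite{WZ2003}, \cite{HW2003}); see \cite{FHW2006} for an account.
There one inclusion comes from partial Cayley transforms and the boundary orbits
of $\cB^\pm$, and the other from case by case arguments or from Schubert
domains. The treatment in \cite{W2016} takes open orbits and base cycles from
the finite dimensional theory and then goes through the groups separately. For
flags with an indefinite member it appeals to the argument for definite flags.
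That step can fail: Example \ref{ex} has an indefinite flag whose cycle space is
a single ball, where \cite{W2016} gives a product. So the case division must be
amended, for every group except $Sp(\infty;\R)$. We prove the amended theorem
for all open orbits, with no restriction on $q$ or on the order type of the flag.
\smallskip

The idea is easiest to see for $SU(\infty,q)$. A translate of $Y$ consists of
flags adapted to a splitting $V=W_+\oplus W_-$. While $W_+$ is positive and
$W_-$ is negative, these flags are nondegenerate. Once $W_+$ has a vector
$v\ne0$ in its radical, we choose an adapted subspace $F$ with
$v\in F\subset v^\perp$, and the cycle has left $D$. This finds the boundary of
$\cM_D$. Since $\cB^\pm$ are bounded, it also shows that different parameters
give different cycles, so the stabilizer of $Y$ need not be computed first. We
use no root systems, Cayley transforms or classification of orbits, and no
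earlier theorem on flag domains or cycle spaces. Apart from linear algebra and
the rudiments of Lie groups, we quote only Cartan's conjugacy theorem for
compact subgroups.
\smallskip

Several ingredients are not new. The embedding of $G/K$ in a product of two flag
manifolds, and the plan of treating first the interior and then the boundary of
$\cB^+\times\cB^-$, come from Wolf and Zierau \cite{WZ2000}. Cycles are
described by a positive and a negative subspace in \cite{DZ1993}, \cite{N1996},
\cite{WZ2000} and \cite{W2016}. Matsuki \cite[Example 1.5]{M2003} uses null
vectors at boundary points in a related problem for $SU(2,1)$. Lemmas
\ref{open} and \ref{domains} are classical in finite dimensions (\cite{W1969},
\cite{WZ2000}; for direct limits see \cite{IPW2016}, \cite{W2016}), and we
include short proofs.
\smallskip

Section \ref{sec2} sets up the groups and their open orbits, and Section
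\ref{sec3} the bounded domains. Section \ref{sec4} reduces the theorem to three
statements about a single subspace and checks them for each group. Section
\ref{sec5} treats real and quaternionic scalars.

\section{Basics.}\label{sec2}

\subsection{Groups and Flag Manifolds.}\label{ssec2a}

Let $1\leqq q\leqq\infty$ and let $V$ be the complex vector space with basis
$E=\{e_i\mid i\in\mathbb Z,\ 0\ne i\leqq q\}$. The hermitian form $h$, linear in
its first variable, makes $E$ orthogonal, with $h(e_i,e_i)=1$ for $i<0$ and
$h(e_i,e_i)=-1$ for $i>0$. Put $V_+=\Span\{e_i\mid i<0\}$ and
$V_-=\Span\{e_i\mid i>0\}$. For a subspace $F$ write $F_\pm=F\cap V_\pm$.

Three of our four groups also preserve a bilinear form $b(x,y)=h(x,\sigma y)$,
with $\sigma$ conjugate linear. The table specifies $\sigma$ (where $i>0$) and
two subspaces $S_\pm$.
$$
\begin{array}{l|l|c|l|c}
G_0 & G & q & \sigma & S_+,\ S_-\\ \hline
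SU(\infty,q) & SL(\infty;\C) & \text{any} & \text{none} & V_+,\ V_-\\
Sp(\infty;\R) & Sp(\infty;\C) & \infty & \sigma e_i=e_{-i},\ \sigma^2=1
   & V_+,\ V_-\\
SO^*(\infty) & SO(\infty;\C) & \infty & \sigma e_i=e_{-i},\ \sigma^2=-1
   & V_+,\ V_-\\
SO(\infty,2) & SO(\infty;\C) & 2 & \sigma E=E,\ \sigma e_1=e_2,\ \sigma^2=1
   & \C e_1,\ \C e_2
\end{array}
$$
The word {\em isotropic} refers to $b$. The words {\em positive, negative, null}
and {\em degenerate} refer to $h$, and the first two mean definite. For every
subspace $W$,
\begin{equation}\label{perp}
W^{\perp_b}=(\sigma W)^{\perp_h}=\sigma(W^{\perp_h}).
\end{equation}

Exhaust $V$ by finite dimensional subspaces $V_n$, spanned by subsets of $E$ and
stable under $\sigma$, with $e_1\in V_n$ and $\dim(V_n\cap V_+)\geqq3$. Then
$G=\bigcup G_n$, where $G_n$ is $SL$, $Sp$ or $SO$ of $V_n$ and fixes the other
basis vectors. The real form $G_0$ is the union of the identity components of
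the $h$--unitary subgroups of the $G_n$. It commutes with $\sigma$. Topologies
and complex structures on $G$ and its homogeneous spaces are direct limits. To
work {\bf at level $n$} is to intersect all subspaces with $V_n$ and all groups
with $G_n$, keeping the same letters.

Let $P^\pm$ be the stabilizer of $S_\pm$ in $G$, and put $K=P^+\cap P^-$ and
$K_0=K\cap G_0$. At each level these groups are connected, $K_0$ is maximal
compact in $G_0$, and in the four cases $K$ is
$$
S(GL(V_+)\times GL(V_-)),\qquad GL(V_+),\qquad GL(V_+),\qquad
SO(V_+)\times SO(V_-).
$$
Here $GL(V_+)$ acts on $V_-$ by $b$--duality.

Let $\cF^{(0)}$ be any nonempty chain of subspaces, different from $0$ and $V$,
each spanned by a subset of $E$, and isotropic if $b$ is present. The {\bf flag
manifold} is $\cZ=G\cF^{(0)}$, and we call its points flags. This includes the
manifolds of generalized flags \cite{DP2004} considered in \cite{W2016}. A flag
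is {\bf nondegenerate} if all its members are, and {\bf split} if
$F=F_+\oplus F_-$ for every member $F$. Split flags are nondegenerate.

A member $F$ of a flag in $G_n\cF^{(0)}$ is the $h$--orthogonal sum of
$F\cap V_n$ and a span of basis vectors fixed by $G_n$. So $G_n\cF^{(0)}$ is a
flag manifold of $V_n$, and its points are nondegenerate or split exactly when
they are so at level $n$.

\subsection{Open Orbits and Split Flags.}\label{ssec2b}

\begin{lemma}\label{open}
{\rm (a)} The $G_0$--orbit of a nondegenerate flag is open. Hence a connected set
of nondegenerate flags lies in one $G_0$--orbit.

{\rm (b)} Every open $G_0$--orbit consists of nondegenerate flags and contains a
split flag.

{\rm (c)} If $\cF$ is split then $K_0\cF=K\cF$.
\end{lemma}

\begin{proof}
(a) Work at any level that contains the flag. Adjoin $0$, $V$ and, if $b$ is
present, the $b$--orthocomplements of the members. By (\ref{perp}) we get a chain
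$0=F_0\subsetneq\dots\subsetneq F_m=V$ of nondegenerate subspaces. So $V$ is the
$h$--orthogonal sum of the $A_j=F_j\cap F_{j-1}^{\perp_h}$. Let $T$ act on $A_j$
as $j-c$, with $c$ chosen to make the trace zero. If $b$ is present then
$F_j^{\perp_b}=F_{m-j}$ and $\sigma A_j=A_{m+1-j}$, so $b$ pairs eigenspaces of
opposite eigenvalue. Thus $T\in\gg$ and $T=T^*$, where $*$ is the $h$--adjoint.

The isotropy algebra $\gq$ of the flag is the sum of the eigenspaces of
${\rm ad}\,T$ with eigenvalue $\leqq0$. The involution $X\mapsto-X^*$ of $\gg$
has fixed set $\gg_0$ and reverses these eigenvalues. If $X$ has positive
eigenvalue, then $X=(X-X^*)+X^*\in\gg_0+\gq$. So $\gg=\gg_0+\gq$ and the orbit
is open.

(b) At each level the degenerate flags are cut out by Gram determinants. They
form a real analytic subset that misses $\cF^{(0)}$ and so has no interior. An
open orbit therefore contains a nondegenerate flag, and hence only such flags.
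The corresponding $T$ has rational eigenvalues, so $\exp(\sqrt{-1}\,\R T)$ is a
compact subgroup of $G_0$. By Cartan's theorem, a compact subgroup of a connected
semisimple Lie group with finite center is conjugate into any given maximal
compact subgroup \cite[Ch.\ VI, \S2]{H1978}. After moving the flag by $G_0$ we
may thus assume that $T$ preserves $V_\pm$, and then the flag is split.

(c) Conjugation by the operator that is $\pm1$ on $V_\pm$ preserves $\gg$,
$\gg_0$ and the isotropy algebra $\gq$ of any split flag. Taking fixed parts in
$\gg=\gg_0+\gq$ gives $\gk=\gk_0+(\gk\cap\gq)$. So at each level every
$K_0$--orbit in the connected manifold $K\cF$ is open, and there is only one.
\end{proof}

\section{Complex Bounded Symmetric Domains.}\label{sec3}

The two domains are $\cB^\pm=G_0S_\pm\subset G/P^\pm$. The conjugation
$g\mapsto(g^*)^{-1}$ fixes $G_0$ and interchanges $P^+$ and $P^-$, so $\cB^+$
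and $\cB^-$ are antiholomorphically diffeomorphic. At each level the two signs
play symmetric roles: replace $h$ by $-h$, or for $SO(\infty,2)$ interchange
$e_1$ and $e_2$. We therefore write out arguments for one sign only. We recall
the usual coordinates on $\cB^+$, at a fixed level.
\smallskip

For the first three groups, take $Z\in\gg$ with $ZV_+\subset V_-$ and $ZV_-=0$,
and put $u_Z=1+Z$. A positive translate of $V_+$ meets $V_-$ in $0$, so it is the
graph of a map $Z:V_+\to V_-$. When $b$ is present, isotropy of the graph says
that $Z\in\gg$. So the positive translates are the $u_ZV_+$ with $\|Z\|<1$. They
form a connected set. By Lemma \ref{open}(a), {\em $\cB^+$ is the set of all
positive $G$--translates of $V_+$, and likewise $\cB^-$ is the set of all
negative $G$--translates of $V_-$.}
\smallskip

For $SO(\infty,2)$, take $Z\in V_+$, write $|Z|^2=h(Z,Z)$, and define $u_Z\in G$
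by
$$
u_Ze_1=e_1+Z+\tfrac12b(Z,Z)e_2,\qquad u_Ze_2=e_2,\qquad
u_Zx=x+b(x,Z)e_2\quad(x\in V_+).
$$
A vector $\alpha e_1+Z+\beta e_2$ is isotropic and negative when
$b(Z,Z)=2\alpha\beta$ and $|Z|^2<|\alpha|^2+|\beta|^2$. As
$|b(Z,Z)|\leqq|Z|^2$, this forces $|\alpha|\ne|\beta|$. So $|\beta|<|\alpha|$ on
the connected set $\cB^+$, and we may take $\alpha=1$. Each point of $\cB^+$ is
then $u_ZS_+$, where
$$
|\beta|<1,\qquad |Z|^2<1+|\beta|^2,\qquad \beta=\tfrac12b(Z,Z).
$$
This is the Lie ball. It is star shaped, because
$t^2(1+|\beta|^2)\leqq1+t^4|\beta|^2$ for $0\leqq t\leqq1$. By Lemma
\ref{open}(a) all of it belongs to $\cB^+$.
\smallskip

In all four cases the $u_Z$ form the unipotent radical of $P^-$, so
$P^-=K\cdot\{u_Z\}$. We need three properties of the domains.

\begin{lemma}\label{domains}
{\rm (a)} $\cB^\pm$ is open in $G/P^\pm$, and its boundary points are degenerate
subspaces.

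{\rm (b)} The only point of $\cB^\pm$ whose $K$--orbit stays in $\cB^\pm$ is
$S_\pm$.

{\rm (c)} At each level, $gK\mapsto(gS_+,gS_-)$ identifies $G/K$ with an open
subset of $G/P^+\times G/P^-$ that contains $\cB^+\times\cB^-$.
\end{lemma}

\begin{proof}
(a) is Lemma \ref{open}(a) for the flag with the single member $S_\pm$.

(b) For each $t>0$ there is a positive diagonal matrix in $K$ that sends
$u_ZS_+$ to $u_{tZ}S_+$, and $\cB^+$ is bounded in the coordinate $Z$.

(c) The $G$--orbit of $(S_+,S_-)$ is open because $\gp^++\gp^-=\gg$. Any point
of $\cB^+\times\cB^-$ can be moved by $G_0$ to a point
$(u_ZS_+,S_-)=u_Z(S_+,S_-)$.
\end{proof}

\section{Cycles and Cycle Spaces.}\label{sec4}

\subsection{The Common Argument.}\label{ssec4a}

Let $D$ be any open $G_0$--orbit in $\cZ$, and choose a split flag $\cF\in D$.
By Lemma \ref{open}, $Y=K_0\cF=K\cF$ is a complex $K_0$--orbit in $D$. This is the
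{\bf base cycle} of \cite{W2016}.

\begin{definition}
Put $G\{Y\}=\{g\in G\mid gY\subset D\}$ and $G_Y=\{g\in G\mid gY=Y\}$. The {\bf
cycle space} $\cM_D$ is the component of $Y$ in the subset $G\{Y\}/G_Y$ of
$G/G_Y$. \hfill$\diamondsuit$
\end{definition}

For each group we will say when a member $F$ of $\cF$ has {\bf type $+$} or {\bf
type $-$}. A member may have neither type, but never both. We will then check
the following for all $F\in\cF$ and $g\in G$.
\begin{itemize}
\item[(A)] If $F$ has type $-$, then $u_ZF=F$ for all $Z$.
\item[(B)] If $F$ does not have type $-$ and $gS_+$ is degenerate, then $gkF$ is
degenerate for some $k\in K$.
\item[(C)] If $gS_+\in\cB^+$ and $gS_-\in\cB^-$, then $gF_+$ is positive and
$gF_-$ is negative.
\end{itemize}
Conditions (A) and (B) are understood to include their counterparts with the
signs interchanged. Condition (C) is automatic when $S_\pm=V_\pm$.

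Let $I=\{\eps\}$ if all members of $\cF$ have type $\eps$, and $I=\{+,-\}$
otherwise. Put
$$
L=\bigcap_{\eps\in I}P^\eps,\qquad
\Omega=\{g\in G\mid gS_\eps\in\cB^\eps\text{ for all }\eps\in I\}.
$$
By Lemma \ref{domains}, $\Omega$ is open and $\Omega/L=\prod_{\eps\in I}\cB^\eps$.
Since $L$ and $\Omega/L$ are connected at each level, $\Omega$ is connected.

\begin{proposition}\label{criterion}
If {\rm (A)}, {\rm (B)} and {\rm (C)} hold, then $gL\mapsto gY$ is a
biholomorphic map of $\Omega/L=\prod_{\eps\in I}\cB^\eps$ onto $\cM_D$.
\end{proposition}

\begin{proof}
{\em Step 1: $L\subset G_Y$ and $\Omega\subset G\{Y\}$.}
If $I=\{\eps\}$, then $Y=P^\eps\cF$ by (A) and $\Omega=G_0P^\eps$, which gives
both inclusions. Otherwise $L=K$. Let $g\in\Omega$ and $F\in\cF$, and take a
nonzero $x=x_++x_-$ with $x_\pm\in gF_\pm$. By (C),
$$
{\rm Re}\,h(x,\,x_+-x_-)=h(x_+,x_+)-h(x_-,x_-)>0 .
$$
So $gF$ is nondegenerate. The connected set $\Omega Y=\Omega\cF$ contains $\cF$,
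and it lies in $D$ by Lemma \ref{open}(a).

{\em Step 2: $\Omega$ is a component of $G\{Y\}$.}
Let $g$ be a boundary point of $\Omega$. By Lemma \ref{domains}(a), $gS_\eps$ is
degenerate for some $\eps\in I$. By the definition of $I$, some member of $\cF$
does not have type $-\eps$. By (B), $gY$ contains a degenerate flag, so
$gY\not\subset D$ by Lemma \ref{open}(b). Thus the connected open set $\Omega$ is
closed in $G\{Y\}$.

{\em Step 3: if $s\in G_Y$ and $\Omega s$ meets $\Omega$, then $s\in L$.}
Right translation by $s$ permutes the components of $G\{Y\}$, so
$\Omega s=\Omega$. In particular $Ks\subset\Omega$. Lemma \ref{domains}(b) now
gives $sS_\eps=S_\eps$ for all $\eps\in I$. It follows that $gL\mapsto gY$ is
injective on $\Omega/L$, and that $G_Y\cap\Omega=L$.

{\em Step 4: the image is $\cM_D$.}
At each level, $L$ is open in $G_Y$ by Step 3. So $G_Y$ is a closed subgroup with
identity component $L$, and it normalizes $L$. For $s\in G_Y$ and $\eps\in I$ the
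subspace $sS_\eps$ is therefore $K$--stable. As it has the dimension of $S_\eps$,
the description of $K$ shows that it is $S_+$ or $S_-$. Hence $[G_Y:L]\leqq2$, at
each level and so in the limit. Thus $G/L\to G/G_Y$ is a finite holomorphic
covering. By Step 3 it maps $\Omega/L$ biholomorphically onto a connected open set
containing $Y$. A finite covering is a closed map, so by Steps 1 and 2 this set is
a closed subset of $G\{Y\}/G_Y$. It is therefore $\cM_D$.
\end{proof}

In checking (B) we work at a level that contains $g$ and $\cF$ and is high enough
that $F$ still fails to have type $-$ there.

\subsection{Cycle Spaces for $SU(\infty,q)$, $q\leqq\infty$.}\label{ssec4b}

\begin{theorem}\label{main-su}
Let $G_0=SU(\infty,q)$, let $D$ be an open $G_0$--orbit in $\cZ$, and let
$\cF\in D$ be split.

If every $F\in\cF$ satisfies $F\subset V_+$ or $F\supset V_+$, then $\cM_D$ is
biholomorphic to $\cB^+$.

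If every $F\in\cF$ satisfies $F\subset V_-$ or $F\supset V_-$, then $\cM_D$ is
biholomorphic to $\cB^-$.

In all other cases $\cM_D$ is biholomorphic to $\cB^+\times\cB^-$.
\end{theorem}

\begin{proof}
Say that $F$ has type $\eps$ if $F\subset V_\eps$ or $F\supset V_\eps$. As
$F\ne0,V$, it cannot have both types. Condition (A) holds because $ZV_-=0$ and
$ZV\subset V_-$.

For (B) we have $F_+\ne0$ and $F_-\ne V_-$. Let $v\ne0$ lie in the radical of
$gV_+$. The hyperplane $g^{-1}(v^{\perp_h})$ contains $V_+$, so it is
$V_+\oplus H$ for a hyperplane $H$ of $V_-$. Choose
$k\in SL(V_+)\times SL(V_-)$ with $g^{-1}v\in kF_+$ and $kF_-\subset H$. Then
$v\in gkF\subset v^{\perp_h}$, so $gkF$ is degenerate. Now apply Proposition
\ref{criterion}.
\end{proof}

Thus positive flags give $\cB^+$ and negative flags give $\cB^-$, as stated in
\cite[\S5.2]{W2016}. A flag with an indefinite member gives $\cB^+\times\cB^-$,
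as stated there, unless $\cF\cup\{V_+\}$ or $\cF\cup\{V_-\}$ is a chain. That
exception cannot be dropped.

\begin{example}\label{ex}
Let $q=1$ and let $\cF$ consist of the indefinite plane $\Span\{e_{-1},e_1\}$.
Then $D$ is the set of indefinite planes and $gY$ is the set of all planes
through $ge_1$. These are all indefinite exactly when $ge_1$ is negative. So
$\cM_D$ is the ball $\cB^-$. It is not even abstractly biholomorphic to
$\cB^+\times\cB^-$. By homogeneity such a map could be taken to fix $0$, and by
the Schwarz lemma its differential would carry the ball linearly onto a product
of two balls. But only the former is strictly convex. \hfill$\diamondsuit$
\end{example}

\subsection{Cycle Spaces for $Sp(\infty;\R)$ and $SO^*(\infty)$.}\label{ssec4c}

When $b$ is present we detect degeneracy of a subspace $W$ as follows:
\begin{equation}\label{test}
\text{if }\ \Pi=\sigma\Pi\subset W^{\perp_b}\ \text{ and }\ \Pi\cap W\ne0,
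\ \text{ then $W$ is degenerate.}
\end{equation}
Indeed, $h(W,v)=\pm b(W,\sigma v)=0$ for $v\in\Pi\cap W$.

\begin{theorem}\label{main-sp}
Let $G_0=Sp(\infty;\R)$ and $d=1$, or $G_0=SO^*(\infty)$ and $d=2$. Let $D$ be an
open $G_0$--orbit in $\cZ$, and let $\cF\in D$ be split.

If every $F\in\cF$ is positive or has $\dim V_+/F_+<d$, then $\cM_D$ is
biholomorphic to $\cB^+$.

If every $F\in\cF$ is negative or has $\dim V_-/F_-<d$, then $\cM_D$ is
biholomorphic to $\cB^-$.

In all other cases $\cM_D$ is biholomorphic to $\cB^+\times\cB^-$.
\end{theorem}

\begin{proof}
Let the two conditions on $F$ define type $+$ and type $-$. If $F$ has type $+$,
then $F_+\ne0$, and $\dim F_-<d$ by isotropy, so $F$ does not have type $-$.

Condition (A) is clear if $F_+=0$ or $F_-=V_-$. In the remaining case $d=2$ and
$F_-$ is a hyperplane of $V_-$, so $F_-=V_-\cap x^{\perp_b}$ for every nonzero
$x\in F_+$. As $b$ is symmetric and $Z\in\gg$, we have $b(Zx,x)=0$, that is,
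$Zx\in F_-$.

For (B), the radical of $W=gV_+$ is $W\cap\sigma W$, by (\ref{perp}) and
$W^{\perp_b}=W$. It is nonzero and $\sigma$--stable, so it contains a
$\sigma$--stable subspace $\Pi$ of dimension $d$: the line through a fixed vector
if $\sigma^2=1$, and a plane $\Span\{v,\sigma v\}$ if $\sigma^2=-1$. The space
$V_+\cap F^{\perp_b}$ contains $F_+\ne0$ and has dimension $\dim V_-/F_-\geqq d$.
So it has a $d$--dimensional subspace that meets $F_+$ nontrivially. Choose
$k\in K\cong GL(V_+)$ carrying that subspace to $g^{-1}\Pi$. Then $gkF$ is
degenerate by (\ref{test}), and Proposition \ref{criterion} applies.
\end{proof}

For $Sp(\infty;\R)$ the three cases are ``all members positive'', ``all members
negative'' and ``some member indefinite'', exactly as in \cite[\S5.3]{W2016}.
For $SO^*(\infty)$ the only change from \cite[\S5.4]{W2016} is that a maximal
isotropic member meeting $V_+$ in a hyperplane counts with the positive members,
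and similarly for $V_-$.

\subsection{Cycle Spaces for $SO(\infty,2)$.}\label{ssec4d}

Call a vector real if $\sigma$ fixes it. On real vectors $b=h$, and this real
form has signature $(\infty,2)$. If $w$ is both isotropic and null, its real and
imaginary parts span an isotropic subspace, which extends to a real isotropic
plane. So {\em every isotropic null vector lies in a $\sigma$--stable isotropic
plane.}

\begin{theorem}\label{main-so2}
Let $G_0=SO(\infty,2)$, let $D$ be an open $G_0$--orbit in $\cZ$, and let
$\cF\in D$ be split.

If every $F\in\cF$ contains $S_+$, then $\cM_D$ is biholomorphic to $\cB^+$.

If every $F\in\cF$ contains $S_-$, then $\cM_D$ is biholomorphic to $\cB^-$.

In all other cases $\cM_D$ is biholomorphic to $\cB^+\times\cB^-$.
\end{theorem}

\begin{proof}
The isotropic subspace $F_-$ of $V_-$ is $0$, $S_+$ or $S_-$. Say that $F$ has type
$\eps$ if $F_-=S_\eps$. Condition (A) follows from the formula for $u_Z$.

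For (B) we have $F\subset S_+\oplus F_+$, and the line $gS_+$ lies in a
$\sigma$--stable isotropic plane $\Pi$. Since $S_+^{\perp_b}=S_+\oplus V_+$, we can
write $g^{-1}\Pi=S_+\oplus\C a$ with $a\in V_+$ isotropic. If $F_+\ne0$, choose
$k\in SO(V_+)$ with $a\in kF_+$. Otherwise $F=S_+$, and we take $k=1$. In either
case $kF$ is $b$--orthogonal to $g^{-1}\Pi$ and meets it nontrivially, so $gkF$ is
degenerate by (\ref{test}).

In (C), $gF_-$ is zero or a negative line. The elements $g$ in question form a
connected set containing $1$. So it suffices to show that $w=ga$ is never null
when $a\in V_+$ is nonzero and isotropic. Suppose it is null, and let $\Pi$ be a
$\sigma$--stable isotropic plane through $w$. For $\ell\in\cB^+\cup\cB^-$, the plane
$\ell+\sigma\ell$ is a $G_0$--translate of $V_-$. A nonzero real vector
$b$--orthogonal to $\ell$ is therefore positive, and is not in $\Pi$. Hence
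$f(\ell)=\Pi\cap\ell^{\perp_b}$ is a point of the Riemann sphere $\mathbb P(\Pi)$
off the real circle. The map $f$ is continuous and commutes with $\sigma$, and
$\cB^-=\sigma\cB^+$. So $f(\cB^+)$ and $f(\cB^-)$ lie in opposite open hemispheres.
This contradicts $f(gS_+)=\C w=f(gS_-)$. Now apply Proposition \ref{criterion}.
\end{proof}

\begin{remark}
In \cite[\S5.5]{W2016} the domains $\cB^\pm$ are described both as Lie balls and
as sets of definite translates of $V_\pm$. These descriptions are not equivalent,
and we have used the first. The case division then differs from the printed one
in two ways. A positive flag gives the product, and a flag whose members all
contain $S_\eps$ gives one factor even if some member is indefinite.
\hfill$\diamondsuit$
\end{remark}

\section{Real and Quaternionic Cycle Spaces.}\label{sec5}

Now let $V$ be the right vector space with basis $E$ over $\F=\R$ or $\H$, with
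$h$ as before and no form $b$. Take $G=SL(\infty;\F)$ and $S_\pm=V_\pm$. The
definitions of Section \ref{ssec2a} give $G_0=SO(\infty,q)$ (identity component)
or $G_0=Sp(\infty,q)$. Define $\cZ$, $\cB^\pm$, $Y$ and $\cM_D$ as above.

\begin{theorem}\label{main-rq}
Let $G_0$ be $SO(\infty,q)$ or $Sp(\infty,q)$, $1\leqq q\leqq\infty$. Then $\cB^+$
consists of the positive $G$--translates of $V_+$, $\cB^-$ consists of the negative
$G$--translates of $V_-$, and the two are diffeomorphic. Let $D$ be an open
$G_0$--orbit in the real or quaternionic flag manifold $\cZ$. It contains a split
flag $\cF$, and in the three cases of Theorem {\rm\ref{main-su}} the cycle space
$\cM_D$ is diffeomorphic to $\cB^+$, $\cB^-$ and $\cB^+\times\cB^-$ respectively.
\end{theorem}

\begin{proof}
Read the proof for $SU(\infty,q)$ with ``smooth'' for ``holomorphic'', using the
Gram determinants of ${\rm Re}\,h$. Only two points depend on the scalars.

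The first is the circle group in Lemma \ref{open}(b). Instead, choose in each $A_j$
an orthogonal basis of vectors with $h(x,x)=\pm1$. By the law of inertia an
isometry carries their union onto $E\cap V_n$. After changing the signs of at most
two of these vectors, that isometry lies in $G_0$. It takes the flag to a split
flag.

The second is connectedness of $K$ and $L$, which holds over $\H$ but fails over
$\R$. There Lemma \ref{open}(c) follows from the Gram--Schmidt process in $V_+$ and
$V_-$. In Proposition \ref{criterion} write $K^0$, $L^0$, $\Omega^0$ for the
components of $1$. As $\Omega/L$ is connected, $\Omega=\Omega^0L$. In Step 1 the
set $\Omega Y=\Omega^0K_0\cF$ is still connected. Step 2 shows that $\Omega$ is
open and closed in $G\{Y\}$, so $\Omega^0$ is a component. In Step 3 replace $s$ by
an element of $LsL$ for which $\Omega^0s$ meets $\Omega^0$. Then
$K^0s\subset\Omega$. This suffices, because the diagonal matrices used in Lemma
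\ref{domains}(b) lie in $K^0$. In Step 4, $G_Y$ normalizes $L^0$, and $V_\pm$ are
the only proper nonzero $K^0$--stable subspaces. The rest is unchanged.
\end{proof}

\end{document}
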